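\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Small endomorphisms of the Jacobian of split Cartan modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spl}{\operatorname{split}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
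\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For large primes $p$, we show that every endomorphism of norm at most $p^{1/2-\eta}$ of the Jacobian of $X_{\spl}(p)$ is a short integral combination of Hecke operators. The exponent $1/2$ is optimal. The case of norm $1$ corresponds to the automorphism group of the curve.
\end{abstract}

\section{Introduction}

Let $p\geq 11$ be a prime and let $\Gamma_{\spl}(p)$ be the group of matrices in $\SL_2(\Z)$ that are diagonal or antidiagonal modulo $p$. We write $X=X_{\spl}(p)\simeq X_0(p^2)/w_{p^2}$ for its modular curve over $\Q$, and $J$ for the Jacobian. For an endomorphism $u$ of $J_{\C}$, let $\|u\|$ be its operator norm on the regular differentials of $X$, endowed with the Petersson product. Thus $\|u\|^2$ is the largest eigenvalue of $u^\dagger u$, where $\dagger$ is the Rosati involution. If $0<\|u\|\leq 1$, then $u^\dagger u$ is a symmetric idempotent, hence equal to $1$. By Torelli's theorem, $u$ then comes, up to sign, from an automorphism of $X$.

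The automorphisms of $X_0(N)$ are known by work of Kenku--Momose \cite{KM}, Elkies \cite{Elk} and Harrison \cite{Har}, and those of $X_0(p)/w_p$ by work of Baker--Hasegawa \cite{BH}. Gonz\'alez \cite{Gon} proved that $X$ has no nontrivial automorphism when $p>11$. For these primes, therefore, $0$ and $\pm1$ are the only endomorphisms of $J$ with $\|u\|\leq 1$. Dose, Lido and Mercuri have since treated the automorphisms of other Cartan curves \cite{DLM1} and of general modular curves of large prime level \cite{DLM2}. All these results concern norm $1$. Here we let the norm grow with $p$, up to the optimal power. As usual, $T_n$ denotes the $n$-th Hecke operator.

\begin{teo}\label{teo}
Let $\eta>0$. For all primes $p\geq p_0(\eta)$, every $u\in\End(J_\C)$ with $\|u\|\leq p^{1/2-\eta}$ has the form
$$
u=\sum_{1\leq n<p}a_nT_n\,,\qquad a_n\in\Z\,,\qquad \sum_n n\,a_n^2\leq (1+\eta)\|u\|^2\,.
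$$
The exponent $1/2$ cannot be increased: if $p>13$ and $p\not\equiv 7\pmod 8$, then $J$ has an endomorphism of norm at most $2\sqrt p$ that is not defined over $\Q$.
\end{teo}

For $\|u\|=1$ we obtain $u=\pm1$. As $X$ is not hyperelliptic, this is the theorem of \cite{Gon} for large $p$. We have not computed $p_0(\eta)$, and we add nothing for small primes.

Recall that the exponent of an abelian subvariety of $J_\C$ is the least positive integer whose product with the associated symmetric idempotent is an endomorphism.

\begin{cor}\label{cor}
For $p$ large in terms of $\eta$, every abelian subvariety of $J_\C$ other than $0$ and $J_\C$ has exponent greater than $p^{1/2-\eta}$.
\end{cor}

An endomorphism does not act on the points of $X$, so we cannot follow the image of a cusp as is done for automorphisms. We use instead that it preserves the lattice of harmonic forms with integral periods. The main input is Selberg's eigenvalue bound, which also underlies the gonality bound of \cite{Abr}.

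\section{General facts}

Throughout, $p$ is large and $\varepsilon>0$ is arbitrarily small and may change from line to line. Implied constants depend only on $\varepsilon$ and $\eta$. We put $e(z)=e^{2\pi iz}$ and denote by $\chi$ the quadratic character modulo $p$.

Let $\Gamma=\langle\Gamma_0(p^2),w_{p^2}\rangle$ and $Y=\Gamma\backslash\HH$. The area of $Y$ for $d\mu=dx\,dy/y^2$ is $\asymp p^2$. On the orthogonal complement of the constants, the hyperbolic Laplacian of $Y$ satisfies $-\Delta\geq 3/16$ (cf.\ \cite{Sel}). We identify $h\in S:=S_2(\Gamma)$ with the differential $2\pi i\,h(z)dz$, and write
$$
h=\sum_{n\geq1}\sqrt n\,\lambda_h(n)e(nz),\quad \langle h,h'\rangle=4\pi\int_Y y^2h\overline{h'}\,d\mu,\quad \|h\|_1=\int_Y y|h|\,d\mu\,.
$$
The norm attached to $\langle\ ,\ \rangle$ is $\|h\|$. The strip $0\leq x<1$, $y\geq 1/R$ covers $Y$ with multiplicity $O(1+R/p^2)$ (apply Lemma 2.10 of \cite{Iw2} to $\Gamma_0(p^2)$). Hence
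\begin{equation}\label{rankin}
\sum_{n\leq R}|\lambda_h(n)|^2\ll (1+R/p^2)\|h\|^2\,.
\end{equation}

The space $S$ has an orthogonal basis $\cB$ of normalized eigenforms with real coefficients and distinct systems of eigenvalues. It consists of the newforms of level $p^2$ fixed by $w_{p^2}$ and of one form $f(z)\pm pf(pz)$ for each newform $f$ of level $p$. Every $s\in\End_\Q(J)$ acts on $f\in\cB$ by a real scalar $s_f$ (see Section 2 of \cite{Gon}). For $f\in\cB$ we have
\begin{equation}\label{hecke}
\lambda_f(m)\lambda_f(n)=\sum_{d|(m,n)}\lambda_f(mn/d^2)\qquad\text{if } p\nmid n\,.
\end{equation}
Put $\rho_f=\|f\|^{-2}$. In Petersson's formula for $\Gamma$ (Chapter 3 of \cite{Iw1}), the lower left entries are the numbers $p^2c$, and the numbers $pc$ with $p\nmid c$. They carry classical Kloosterman sums of modulus $p^2c$ and $c$, respectively. Weil's bound and $J_1(x)\ll x^{1/2+\varepsilon}$ give, for $m,n\leq p^2$ prime to $p$,
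\begin{equation}\label{pet}
\sum_{f\in\cB}\rho_f\lambda_f(m)\lambda_f(n)=\delta_{m,n}+O\big((mn)^{1/4}p^{-3/2+\varepsilon}\big)\,.
\end{equation}

\medskip
We also need the expansions at the other cusps. Let $G=\PGL_2(\F_p)$; for its representations we refer to \cite{PS}. Let $\Omega$ be the set of unordered pairs of distinct points of $\mathbb P^1(\F_p)$, so that $\Gamma_{\spl}(p)$ is the stabilizer of $o=\{0,\infty\}$. The orbits of the group $U\subset G$ of translations correspond to the cusps of $X$, and they are represented by
$$
\cC=\{o\}\cup\cC^*\,,\qquad \cC^*=\big\{\{-c,c\}\colon c\in\F_p^*\big\}=\F_p^*/\pm1\,.
$$
For $h\in S$, the function $h(\zeta/p)$ is a cusp form for $\Gamma_{\spl}(p)$. Let $h^\omega(\zeta)$ be its transform by any $g\in\SL_2(\Z)$ with $g\omega=o$. Then $h^{g\omega}|_2\,g=h^\omega$ for all $g\in\SL_2(\Z)$. We write
$$
h^\omega(\zeta)=\sum_{n\geq 1}\sqrt n\,\lambda_h(n,\omega)e(n\zeta/p)\,.
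$$
With $\psi(t)=e(-t/p)$, the function $\lambda_h(n,\cdot)$ belongs to
$$
W_n=\{v\in\C^\Omega\colon v(\omega+t)=\psi(nt)v(\omega)\text{ for all }t\in\F_p\}\,.
$$

\begin{lema}\label{kappa}
For $f\in\cB$, the vectors $(f^\omega(\zeta))_\omega$ all lie in one irreducible $G$-submodule $V_f$ of $\C^\Omega$, of dimension $p-1$, $p$ or $p+1$. The function $\kappa_f=\lambda_f(1,\cdot)$ spans $V_f\cap W_1$ and satisfies
$$
\kappa_f(o)=1\,,\qquad \sum_{c\in\cC}|\kappa_f(c)|^2\asymp p\,,\qquad \lambda_f(n,\omega)=\lambda_f(n)\kappa_f(n\omega)\quad\text{if }p\nmid n\,.
$$
\end{lema}

\pf The algebra $\End_G(\C^\Omega)$ acts on the vectors $(h^\omega)_\omega$, and hence on $S$. For $p\nmid n$, $(T_nh)^\omega$ is the sum of the forms $h^{M\omega}|_2M$ over the integral matrices $M$ of determinant $n$ modulo $\SL_2(\Z)$. So the action commutes with $T_n$, and $f$ is an eigenvector of $\End_G(\C^\Omega)$. A common eigenspace of this algebra in $\C^\Omega$ is an irreducible $G$-module. The one we obtain is not one-dimensional, because $S_2(\SL_2(\Z))=0$. By uniqueness of Whittaker vectors, $V_f\cap W_n$ is then a line for $p\nmid n$. Evaluating at $o$ gives the formula for $\lambda_f(n,\omega)$.

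The orthogonal projector $\Pi$ onto $V_f$ has diagonal entries $\dim V_f/|\Omega|$. For $m\in\F_p$, let $v_m\in W_m$ be a unit vector supported on $o+\F_p$. Then
$$
\sum_m\|\Pi v_m\|^2=\frac{2\dim V_f}{p+1}\in[5/3,2]\,.
$$
The term $m=0$ is at most $1$, and the other terms are equal, by the action of the diagonal torus. Therefore $(\sum_c|\kappa_f(c)|^2)^{-1}=\|\Pi v_1\|^2\asymp1/p$. \fin

\begin{lema}\label{cusps}
Let $h\in S$, $f\in\cB$ and $R\geq 1$.
\begin{itemize}
\item[(a)] $\sum_{c\in\cC}\sum_{n\leq R}|\lambda_h(n,c)|^2\ll(1+R/p)\|h\|^2$.
\item[(b)] $\|h\|^2\asymp\sum_{c\in\cC}\sum_{p\nmid n}|\lambda_h(n,c)|^2e^{-n/p}$.
\item[(c)] $\|h\|\ll\sum_{c\in\cC}M_c(h)\ll\|h\|_1$, where
$$M_c(h)=\Big(\sum_n|\lambda_h(n,c)|^2e^{-n/p}\Big)^{1/2}+\sup_n\sqrt n\,|\lambda_h(n,c)|e^{-n/(2p)}\,.$$
\item[(d)] $\rho_f\gg p^{-2-\varepsilon}$, $\ \sum_{n\leq R}\lambda_f(n)^2\ll p^\varepsilon R$, and $\sum_{c\in\cC}\sum_{n\leq R}|\lambda_f(n,c)|^2\ll p^{1+\varepsilon}R$.
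\end{itemize}
\end{lema}

\pf Put $H=(h^\omega)_\omega$. The Euclidean integral of $4\pi p^{-2}|H|^2$ over the standard fundamental domain of $\SL_2(\Z)$ is $\|h\|^2$. Over the strip $|\re\zeta|\leq1/2$, $\im\zeta\geq t$, it is $\sum_{c,n}|\lambda_h(n,c)|^2e^{-4\pi nt/p}$. This strip covers $\SL_2(\Z)\backslash\HH$ with multiplicity $O(1+1/t)$. We obtain (a) and the upper bound for the sum in (b).

Let $H^\sharp$ be the part of $H$ with $p\nmid n$. Then $H-H^\sharp$ is $U$-invariant, so an element of $U$ moves $H(\zeta)$ by at most $2|H^\sharp(\zeta)|$. By modularity, a lower triangular unipotent moves it by at most $2|\zeta|^{-2}|H^\sharp(-1/\zeta)|$. Every element of $\SL_2(\F_p)$ is a product of four triangular unipotents, and the average of $H(\zeta)$ over this group is zero. Hence
$$|H(\zeta)|\ll|H^\sharp(\zeta)|+|H^\sharp(-1/\zeta)|$$
on the box $|\re\zeta|\leq1/2$, $\sqrt3/2\leq\im\zeta\leq2$. On this box $\im(-1/\zeta)>1/(4\pi)$. Moreover, $H-H^\sharp$ is a power series in $e(\zeta)$ without constant term, so its $L^2$-mass above the box is $O(1)$ times its mass in the box. This proves (b).

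For (c), let $I_c$ be the integral of $|h^c(\zeta)|/(p\im\zeta)$ over $0\leq\re\zeta<p$, $\im\zeta\geq1/100$. Then $\sum_cI_c\ll\|h\|_1$. Fourier inversion on $1/100\leq\im\zeta\leq 1/50$ bounds the second term of $M_c(h)$ by $O(I_c)$. Next, $y|h^c(pz)|\ll I_c$ for $y\geq1/(4\pi p)$. For $y\leq1$ this is the mean value inequality, and for $y\geq1$ it follows from the maximum principle applied to $h^c(pz)e(-z)$. So the integral of $y^2|h^c(pz)|^2d\mu$ over this range is $O(I_c^2)$, which bounds the first term. The inequality $\|h\|\ll\sum_c M_c(h)$ follows from (b).

By (b), Lemma \ref{kappa} and the Ramanujan bound, $\|f\|^2\ll p^{2+\varepsilon}$. The last estimate of (d) follows from Lemma \ref{kappa} if $R<p$, and from (a) otherwise. The middle one follows from (\ref{rankin}) if $R\geq p^2$, and from $\lambda_f(n)\ll(n,p)^{1/2}n^\varepsilon$ otherwise. \fin

Let $\Lambda\simeq H^1(X,\Z)$ be the lattice of those $h\in S$ such that $\re(2\pi i\,h\,dz)$ has integral periods. It is stable under $\End(J_\C)$. Put
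$$\varphi_h(z)=\re\sum_n\lambda_h(n)n^{-1/2}e(nz)\,.$$
This function is harmonic, $|\nabla\varphi_h|=2\pi y|h|$, and $\int_Xd\varphi_h\wedge d\varphi_{h'}=\pi\im\langle h,h'\rangle$. By Poincar\'e duality,
\begin{equation}\label{dual}
\text{if $\langle\,\cdot\,,K\rangle$ is the period along a closed path of $X$, then $K/(\pi i)\in\Lambda$,}
\end{equation}
and these elements generate $\Lambda$.

\begin{lema}\label{sparse}
Let $h\in\Lambda$.
\begin{itemize}
\item[(a)] $\|h\|_1\ll\|h\|^2\log p$.
\item[(b)] If $w_1,w_2$ are independent and uniform on $[0,1]+ip^{-2}$, then
$$\E\dist(\varphi_h(w_1)-\varphi_h(w_2),\Z)^2\ll p^{-2}\|h\|^2\,.$$
\end{itemize}
\end{lema}

\pf The function $F=e(\varphi_h)$ is well defined on $Y$. It satisfies $|\nabla F|=4\pi^2y|h|$ and $\Delta F=-|\nabla F|^2F$, so $\|\Delta F\|_{L^1}\ll\|h\|^2$. For $T=100\log p$, write
$$\nabla F=\nabla e^{T\Delta}F-\int_0^T\nabla e^{t\Delta}\Delta F\,dt\,.$$
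The operator $\nabla e^{t\Delta}$ has norm $O(1+t^{-1/2})$ on $L^1$. For $t\leq1$ this is the usual bound for the heat kernel of $\HH$, and for $t\geq1$ it follows from the semigroup law. By Selberg's bound, $\|\nabla e^{T\Delta}F\|_{L^2}\leq e^{-3T/16}\|\nabla F\|_{L^2}$. Hence
$$\|h\|_1\ll T\|h\|^2+pe^{-3T/16}\|h\|\,,$$
and the last term is absorbed by Lemma \ref{cusps}(c). This proves (a).

Let $F_0$ be the mean of $F$. The band $0\leq x<1$, $p^{-2}\leq y\leq2p^{-2}$ covers $Y$ with bounded multiplicity. Integrating along vertical segments and using Selberg's bound again, we get
$$\int_0^1|F(x+ip^{-2})-F_0|^2dx\ll p^{-2}\int_Y(|F-F_0|^2+|\nabla F|^2)\,d\mu\ll p^{-2}\|h\|^2,$$
which implies (b). \fin

\section{Field of definition of the small endomorphisms}

\begin{prop}\label{overQ}
If $u\in\End(J_\C)$ is not defined over $\Q$, then $\|u\|\gg\sqrt p/(\log p)^2$. If $p>13$ and $p\not\equiv7\pmod 8$, there is such a $u$ with $\|u\|\leq2\sqrt p$.
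\end{prop}

\pf Choose $\sigma\in\Gal(\overline\Q/\Q)$ with $v=u-u^\sigma\neq0$. Since $\|u^\sigma\|=\|u\|$, we have $\|v\|\leq2\|u\|$. Let $\cB'$ be the set of $f\in\cB$ for which some $f'\in\cB$ satisfies $\lambda_{f'}(n)=\chi(n)\lambda_f(n)$ whenever $p\nmid n$. By Remarks 2--4 of \cite{Gon}, the factor of $J$ corresponding to $\cB\setminus\cB'$ has all its endomorphisms defined over $\Q$, and it has no geometric factor in common with its complement. So $vS$ lies in the span $S'$ of $\cB'$.

The module $V_f$ is the space of vectors fixed by $1+pM_2(\Z_p)$ in the local component of $f$ at $p$. Hence, for $f\in\cB'$, both $V_f$ and $V_f\otimes(\chi\circ\det)$ occur in $\C^\Omega$. This restricts the type of $V_f$ (compare \cite{Pac}). Indeed, a principal series or cuspidal representation has a unique line fixed by the diagonal torus. It occurs in $\C^\Omega$ if the antidiagonal involutions act on this line by $+1$, and not if they act by $-1$. This sign is the mean of the character over these involutions. Among them, a principal series character is supported where $\chi\circ\det=\chi(-1)$, and a cuspidal character where $\chi\circ\det=-\chi(-1)$. Thus no $V_f$ with $f\in\cB'$ is cuspidal if $p\equiv1\pmod4$, and none is a principal series if $p\equiv3\pmod4$.

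Consider the sum of the averaging operators over the $p+1$ conjugates of $U$, minus $(p+1)/p$ times the identity. It acts by $(p-1)/p$ on the principal series, by $-(p+1)/p$ on the cuspidal representations, and by $0$ on the two representations of dimension $p$. Its matrix on $\C^\Omega$ has zero diagonal. Its other entries are at most $4/p$, because at most four unipotent elements take one given pair to another. Rescale it and add the projectors onto the two isotypic components of the $p$-dimensional representations, whose entries are also $O(1/p)$. We obtain a matrix with entries $O(1/p)$ that is the identity on $V_f$ for all $f\in\cB'$. Consequently,
$$\max_\omega|h^\omega(\zeta)|\ll\frac1p\sum_\omega|h^\omega(\zeta)|\qquad\text{for }h\in S'\,.$$
Let $Y_0\subset Y$ be the preimage of the part $\im\zeta\leq2$ of the standard fundamental domain. The mean value inequality now gives $y|h|\ll\|h\|_1/p$ on $Y_0$ for $h\in S'$. It also gives $y|h|\ll\|h\|$ on $Y_0$ for all $h\in S$.

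The Schreier graphs of $\SL_2(\Z)$ on $\Omega$ are expanders (Section 4.4 of \cite{Lub}), so they have diameter $O(\log p)$. Hence $H_1(X,\Z)$ is generated by loops in $Y_0$ of length $O(\log p)$. By (\ref{dual}), $\Lambda$ is generated by elements of norm $O(\log p)$. One of them has a nonzero image $h\in\Lambda\cap S'$ under $v$, and $\|h\|\ll\|u\|\log p$. Since $d\varphi_h$ has a nonzero integral period along one of our loops, Lemma \ref{sparse}(a) yields
$$1\ll\frac{\log p}{p}\|h\|_1\ll\frac{(\log p)^2}{p}\|h\|^2\ll\frac{(\log p)^4}{p}\|u\|^2\,.$$

For the second assertion, put $Lh(z)=\sum_{a\bmod p}\chi(a)h(z+a/p)$. This operator is the difference of two double coset operators of $\Gamma_0(p^2)$, and it equals the twist by $\chi$ multiplied by the Gauss sum $\mathfrak g=\sqrt{\chi(-1)p}$. Its norm is at most $\sqrt p$, because translation by $1/p$ is unitary of order $p$ on $S_2(\Gamma_0(p^2)\cap\Gamma_1(p))$. So $(1+w_{p^2})L$ defines an endomorphism $u$ of $J$ with $\|u\|\leq2\sqrt p$.

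If $p\equiv1\pmod4$, let $f\in\cB$ be an oldform. Its twist is fixed by $w_{p^2}$ (Theorem 6 of \cite{AL}). If $p\equiv3\pmod8$, let $f\in\cB$ have complex multiplication (Remark 3 of \cite{Gon}). In both cases $uf\neq0$. As $u/\mathfrak g$ preserves the forms with rational coefficients, $u$ is not defined over $\Q$. \fin

\section{Preliminary lemmas}

We endow $\End_\Q(J)$ with the positive definite form $Q(s)=\sum_f\rho_fs_f^2$. In this section we fix a nonzero $s\in\End_\Q(J)$ with
$$k:=Q(s)\leq p^{1-\eta}\,.$$
Some $|s_f|$ is at least $1$, so $k\gg p^{-3}$ by Lemma \ref{cusps}(d). Put
$$
\tau(n)=\sum_f\rho_fs_f\lambda_f(n)\,,\qquad\gamma(n)=\frac{\tau(n)}{\sqrt n}\,,\qquad h_c=\sum_f\rho_fs_f\overline{\kappa_f(c)}\,f\quad(c\in\cC)\,.
$$
In view of (\ref{pet}), $\gamma(n)$ plays the role of the coefficient of $T_n$ in $s$. We will show that these numbers cannot all be small (Lemma \ref{large}), and that certain sums of them are nearly integers (Lemma \ref{integer}).

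We have $\tau(n)=\lambda_{h_o}(n)$ and $\|h_o\|^2=k$. By (\ref{rankin}) and Lemma \ref{kappa},
\begin{equation}\label{tau}
\sum_{n\leq R}\tau(n)^2\ll(1+R/p^2)k\,,\qquad\sum_{c\in\cC^*}\|h_c\|^2\asymp pk\,.
\end{equation}

For $c\in\cC$, let $\pi_c\colon\HH\to Y$ be the uniformization under which $h$ pulls back to $2\pi i\,h^c(pz)dz$. Define the harmonic map $\Theta_c\colon\HH\to S$ by
$$
\Theta_c(z)=\frac1{\pi i}\sum_f\rho_fs_f\Big(\sum_n n^{-1/2}\,\overline{\lambda_f(n,c)e(nz)}\Big)f\,.
$$
By (\ref{dual}) and $s\Lambda\subset\Lambda$, we have $\Theta_c(z_1)-\Theta_c(z_2)\in\Lambda$ whenever $\pi_c(z_1)=\pi_c(z_2)$.

For $z\in\HH$, let $z'$ denote a random point distributed according to the heat kernel of $\HH$ centred at $z$, at time $T=1000\log p$. By harmonicity, $\E\,\Theta_c(z')=\Theta_c(z)$.

\begin{lema}\label{couple}
Let $y_0\in\{1,p^{-2}\}$, and let $z_1,z_2$ be independent and uniform on $[0,1]+iy_0$. Given $(z_1,z_2)$, the points $z_1',z_2'$ can be coupled so that
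$$\Theta_c(z_1')-\Theta_c(z_2')\in\Lambda$$
outside an event of probability at most $p^{-100}$. Moreover,
$$\theta_n:=\E\,e^{-4\pi n\im z_1'}\leq\min(1,p^{O(1)}/n)\,,$$
and $N_c:=\E\|\Theta_c(z_1')\|^2$ satisfies $N_o\ll p^\varepsilon k$ and $\sum_{c\in\cC}N_c\ll p^{1+\varepsilon}k$.
\end{lema}

\pf The point $pz_j$ has height at most $p$ in $\SL_2(\Z)\backslash\HH$. So, at time $1$, the heat kernel of $Y$ centred at $\pi_c(z_j)$ has $L^2$-norm $O(\sqrt p)$. By Selberg's bound, the law of $\pi_c(z_j')$ is within $p^{-101}$ of the uniform law in total variation. We may therefore couple the two points so that $\pi_c(z_1')=\pi_c(z_2')$ with probability at least $1-p^{-100}$.

Since $\Delta y^{-1}=2y^{-1}$, we have $\E(1/\im z_1')=e^{2T}/y_0$, which gives the bound for $\theta_n$. Given $\im z_1'$, the real part of $z_1'$ is uniform modulo $1$. Hence
$$N_c=\pi^{-2}\sum_f\rho_fs_f^2\sum_n|\lambda_f(n,c)|^2\theta_n/n\,,$$
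and we conclude by Lemma \ref{cusps}(d). \fin

\begin{lema}\label{L1}
We have $\sum_{c\in\cC}\|h_c\|_1\ll p^{1+\varepsilon}k$.
\end{lema}

\pf Apply Lemma \ref{couple} with $y_0=1$. By Fourier inversion,
$$h_c=\pi ie^{2\pi}\,\E\big[e(\re z_1)\big(\Theta_c(z_1')-\Theta_c(z_2')\big)\big]\,.$$
Use Lemma \ref{sparse}(a) when the difference lies in $\Lambda$, and $\|h\|_1\ll p\|h\|$ on the exceptional event. We obtain $\|h_c\|_1\ll N_c\log p+p^{-49}N_c^{1/2}$. Now sum over $c$ and recall that $k\gg p^{-3}$. \fin

The next lemma rests on the classical fourth moment estimate for exponential sums supported on a conic (cf.\ \cite{MT}).

\begin{lema}\label{L4}
Let $A(a,c)=\sum_fx_f\kappa_f(a)\overline{\kappa_f(c)}$ for $a,c\in\cC$, with arbitrary scalars $x_f$. Put $A^\flat(a,c)=A(a,c)-A(o,o)\delta_{a,c}$. Then
$$\sum_{a,c\in\cC^*}|A^\flat(a,c)|^4\ll\Big(\sum_{a\in\cC^*}|A(a,o)|^2\Big)^2\,.$$
\end{lema}

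\pf Identify $W_1$ with $\C^\cC$. By Lemma \ref{kappa}, $A$ is the restriction to $W_1$ of a linear combination $D$ of the projectors onto the modules $V_f$. Thus $D$ is a $G$-invariant matrix and $A(a,c)=\sum_tD(a,c+t)\psi(t)$.

The $G$-orbit of two distinct pairs $\{x_1,x_2\}$ and $\{y_1,y_2\}$ is determined by the following form of their cross ratio:
$$\nu=\pm\frac{(x_1+x_2)(y_1+y_2)-2x_1x_2-2y_1y_2}{(x_1-x_2)(y_1-y_2)}\,.$$
It equals $\pm1$ exactly when the pairs meet. So we can write
$$D(\omega,\omega')=\beta\,\delta_{\omega,\omega'}+\sum_{b\in\F_p}F_b\,\psi(2b\,\nu(\omega,\omega'))\,,\qquad F_b=F_{-b}\,.$$
For $a,c\in\cC^*$ we have $\nu(a,o+t)=\pm t/a$ and $\nu(a,c+t)=\pm(a^2+c^2-t^2)/(2ac)$. Summing over $t$, we find $A(o,o)=\beta$, $A(a,o)=pF_{a/2}$ and
$$|A^\flat(a,c)|=\sqrt p\,\Big|\sum_{b\neq0}\chi(b)F_b\,\psi\Big(b\Big(\frac ac+\frac ca\Big)+\frac{ac}{4b}\Big)\Big|\,.$$
The map $(a,c)\mapsto(a/c+c/a,\,ac/4)$ is at most four-to-one, so we may extend the fourth moment to all of $\F_p^2$. The equations $b_1+b_2=b_3+b_4$ and $b_1^{-1}+b_2^{-1}=b_3^{-1}+b_4^{-1}$ force $\{b_1,b_2\}=\{b_3,b_4\}$ or $b_1+b_2=b_3+b_4=0$. Hence the moment is $O(p^4(\sum_{b\neq0}|F_b|^2)^2)$, as required. \fin

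\begin{lema}\label{large}
There are real numbers $\xi_n\geq0$, indexed by the $n\geq 1$ prime to $p$, such that
$$\sum_n\sqrt n\,\xi_n\ll p^\varepsilon k\,,\qquad\sum_n\xi_n^2\ll k\,,\qquad\sum_n|\tau(n)|\,\xi_n\gg k\,.$$
\end{lema}

\pf In this proof $n$ is prime to $p$, and $a,c$ run over $\cC^*$. Let $A_n$ be the Hermitian matrix of Lemma \ref{L4} with $x_f=\rho_fs_f\lambda_f(n)$. By Lemma \ref{kappa}, $A_n(na,o)=\lambda_{h_o}(n,a)$, $A_n(o,c)=\lambda_{h_c}(n,o)$ and
\begin{equation}\label{dec}
\lambda_{h_c}(n,a)=\tau(n)\delta_{na,c}+A_n^\flat(na,c)\,.
\end{equation}
Lemma \ref{cusps}(b), applied to $h_o$, gives
\begin{equation}\label{col}
\sum_ne^{-n/p}\sum_a|A_n(a,o)|^2\ll k\,.
\end{equation}
Define $\alpha_{a,c},\beta_{a,c}\geq0$ by
$$\alpha_{a,c}^2=\sum_n|\lambda_{h_c}(n,a)|^2e^{-n/p}\,,\qquad\beta_{a,c}^2=\sum_n|A_n^\flat(na,c)|^2e^{-n/p}\,.$$
Apply Lemma \ref{cusps}(b) to each $h_c$ and sum. By (\ref{col}), the cusp $o$ contributes $O(k)$, so (\ref{tau}) gives $\sum\alpha_{a,c}^2\asymp pk$. Lemmas \ref{cusps}(c) and \ref{L1} give $\sum\alpha_{a,c}\ll p^{1+\varepsilon}k$, and hence $\sum\alpha_{a,c}^{4/3}\ll p^{1+\varepsilon}k$. Minkowski's inequality, Lemma \ref{L4} and (\ref{col}) give $\sum\beta_{a,c}^4\ll k^2$. By H\"older's inequality,
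$$\sum_{a,c}\alpha_{a,c}\beta_{a,c}\ll(p^{1+\varepsilon}k)^{3/4}k^{1/2}\ll pk\cdot p^{\varepsilon}(k/p)^{1/4}=o(pk)\,.$$

Now put $\xi_n=p^{-1}e^{-n/p}\sum_c|\lambda_{h_c}(n,c/n)|$. Substituting (\ref{dec}) for one factor of $|\lambda_{h_c}(n,a)|^2$, we get
$$pk\ll\sum_{a,c}\alpha_{a,c}^2\leq p\sum_n|\tau(n)|\xi_n+\sum_{a,c}\alpha_{a,c}\beta_{a,c}\,,$$
which proves the third inequality. By Cauchy--Schwarz, $\sum\xi_n^2\leq p^{-1}\sum\alpha_{a,c}^2\ll k$. Finally, $c/n$ takes each value twice as $n$ runs over a period modulo $p$. Therefore
$$\sum_n\sqrt n\,\xi_n\leq\frac1p\sum_{c,n}e^{-n/(2p)}M_{c/n}(h_c)\ll\frac1p\sum_c\|h_c\|_1\ll p^\varepsilon k\,.$$
\fin

\begin{lema}\label{integer}
For $1\leq n<p^2$, put $\gamma^*(n)=\sum_{b\geq1,\ nb^2<p^2}\gamma(nb^2)$. Then
$$\dist(\gamma^*(n),\Z)\ll p^\varepsilon\sqrt{k/p}\,.$$
\end{lema}

\pf By (\ref{tau}), $\gamma^*(n)\ll\sqrt{k/n}$, so we may assume $n\leq p$. Put $t(m,l)=\sum_f\rho_fs_f\lambda_f(m)\lambda_f(l)$ and
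$$\Phi(z,w)=\varphi_{\Theta_o(z)}(w)=\frac1\pi\im\sum_{m,l\geq1}\frac{t(m,l)}{\sqrt{ml}}\,\overline{e(mz)}\,e(lw)\,.$$
We first show that the double differences of $\Phi$ are nearly integers. Then we identify $\gamma^*(n)$ with the jump of $\Phi$ across the line $\re w=n\re z$.

\medskip
\noindent{\it Step 1.} Let $z_1,z_2,w_1,w_2$ be independent and uniform on $[0,1]+ip^{-2}$. We claim that
\begin{equation}\label{rect}
\E\dist\big(\Phi(z_1,w_1)-\Phi(z_2,w_1)-\Phi(z_1,w_2)+\Phi(z_2,w_2),\Z\big)^2\ll p^{\varepsilon-2}k\,.
\end{equation}
With $z_j'$ in place of $z_j$, this follows from Lemmas \ref{couple} and \ref{sparse}(b). It remains to bound the effect of this replacement. Since $\Phi(z_1,w_1)$ is the conditional expectation of $\Phi(z_1',w_1)$, Parseval's identity gives
$$\E|\Phi(z_1',w_1)-\Phi(z_1,w_1)|^2=\frac1{2\pi^2}\sum_{m,l}\frac{t(m,l)^2}{ml}\,e^{-4\pi l/p^2}\big(\theta_m-e^{-4\pi m/p^2}\big).$$
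The last factor is at most $\min(4\pi m/p^2,\theta_m)$. Apply (\ref{rankin}) to the form $\sum_f\rho_fs_f\lambda_f(l)f$, whose $m$-th normalized coefficient is $t(m,l)$, and then apply Lemma \ref{cusps}(d). The sum is
$$\ll\frac{\log p}{p^2}\sum_l\frac{e^{-4\pi l/p^2}}{l}\sum_f\rho_fs_f^2\lambda_f(l)^2\ll p^{\varepsilon-2}k\,,$$
and (\ref{rect}) follows.

For $\alpha,\beta\in\R/\Z$, put
$$\Psi(\alpha,\beta)=\Phi(\alpha+ip^{-2},\beta+p^{-1}+ip^{-2})-\Phi(\alpha+ip^{-2},\beta-p^{-1}+ip^{-2})\,.$$
Let $\alpha,\alpha'\in\R/\Z$ and $\delta\in[-\frac1{2p},\frac1{2p}]$ be independent and uniform, and let $\beta=n\alpha+\delta$. Each of the four points $(\alpha,\beta\pm p^{-1})$, $(\alpha',\beta\pm p^{-1})$ has density at most $p$ on $(\R/\Z)^2$. Fix $z_2,w_2$ for which (\ref{rect}) holds as an average over $z_1,w_1$, and take the alternating sum over these four points. The terms involving $z_2$ or $w_2$ cancel, and we obtain
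\begin{equation}\label{jump}
\E\dist\big(\Psi(\alpha,\beta)-\Psi(\alpha',\beta),\Z\big)^2\ll p^{\varepsilon-1}k\,.
\end{equation}

\medskip
\noindent{\it Step 2.} The terms with $p\mid l$ cancel in $\Psi$. Hence (\ref{hecke}) applies to all the remaining terms, and writing $(m,l)=(da,db)$ we get
$$\Psi(\alpha,\beta)=\frac2\pi\re\sum_{d,a,b\geq1}B_{d,a,b}\,e\big(d(b\beta-a\alpha)\big)\,,$$
$$B_{d,a,b}=\frac{\tau(ab)}{d\sqrt{ab}}\,\sin\Big(\frac{2\pi db}p\Big)\,e^{-2\pi d(a+b)/p^2}\,.$$
The terms with $d(a+b)>p^3$ have total absolute value $O(e^{-p}\sqrt k)$, and we omit or restore them freely. Among the others, each frequency $(da,db)$ occurs $O(p^\varepsilon)$ times. From (\ref{tau}), the divisor bound and $\sin^2x\leq|x|$, we deduce
\begin{align}
\sum_{ab\geq p^2}\sum_dB_{d,a,b}^2&\ll p^\varepsilon\sum_{p^2\leq m\leq p^6}\frac{\tau(m)^2}m\ll p^{\varepsilon-2}k\,,\label{hi}\\
\sum_{ab<p^2}\sum_da\,B_{d,a,b}^2&\ll\sum_{ab<p^2}\ \sum_{d\leq p^3}\frac{\tau(ab)^2}{dp}\ll p^{\varepsilon-1}k\,.\label{lo}
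\end{align}
The point $(\alpha',\beta)$ is uniform, so $\E\,\Psi(\alpha',\beta)^2\ll p^{\varepsilon-1}k$. We split $\Psi(\alpha,\beta)$ into three parts.

The terms with $ab\geq p^2$ have mean square $O(p^{\varepsilon-1}k)$. This follows from (\ref{hi}), because $(\alpha,\beta)$ has density at most $p$.

Next, let $\Sigma_d$ be the sum of $B_{d,a,b}\,e(d(nb-a)\alpha+db\delta)$ over $ab<p^2$, $a\neq nb$. Its frequencies in $\alpha$ are nonzero multiples of $d$, of size $p^{O(1)}$. By the divisor bound, $\E|\sum_d\Sigma_d|^2\ll p^\varepsilon\sum_d\E|\Sigma_d|^2$. For fixed $d$ and $a$, distinct values of $b$ give distinct frequencies. Hence
$$\E|\Sigma_d|^2\leq\Big(\sum_a\Big(\sum_bB_{d,a,b}^2\Big)^{1/2}\Big)^2\ll\log p\sum_{ab<p^2}a\,B_{d,a,b}^2\,.$$
By (\ref{lo}), this part also has mean square $O(p^{\varepsilon-1}k)$.

The remaining terms have $a=nb$ and $nb^2<p^2$. They contribute
$$\sum_{nb^2<p^2}\gamma(nb^2)\Big(\sigma_{y_b}\Big(\frac bp+b\delta\Big)+\sigma_{y_b}\Big(\frac bp-b\delta\Big)\Big)\,,\qquad y_b=\frac{b(n+1)}{p^2}\,,$$
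where $\sigma_y(x)=\sum_{d\geq1}e^{-2\pi dy}\sin(2\pi dx)/(\pi d)$. This is the Poisson integral of the periodic function equal to $1/2-x$ on $(0,1)$. Thus $|\sigma_y|\leq1/2$, and $\sigma_y(x)=1/2+O(x+y/x)$ for $0<x\leq1/2$. So the factor multiplying $\gamma(nb^2)$ is $1+O((b+n)/p)$. By Cauchy--Schwarz and (\ref{tau}),
$$\sum_{nb^2<p^2}\frac{|\tau(nb^2)|}{b\sqrt n}\cdot\frac{b+n}p\ll\sqrt k\,\Big(\frac1{\sqrt p}+\frac{\sqrt n}p\Big)\ll\sqrt{k/p}\,.$$
Altogether, $\E|\Psi(\alpha,\beta)-\Psi(\alpha',\beta)-\gamma^*(n)|^2\ll p^{\varepsilon-1}k$. The statement now follows from (\ref{jump}). \fin

\section{Proof of Theorem \ref{teo}}

The optimality statement is part of Proposition \ref{overQ}. Let $\|u\|\leq p^{1/2-\eta}$; we may assume $\eta\leq1/2$, since otherwise $u=0$. By Proposition \ref{overQ}, $u$ is defined over $\Q$. By (\ref{pet}) with $m=n=1$,
$$Q(u)\leq(1+o(1))\|u\|^2\leq p^{1-\eta}\,.$$
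Put $K=p^{1-\eta/2}$. Since $T_n$ acts on $f$ by $\sqrt n\,\lambda_f(n)$, formula (\ref{pet}) also gives
\begin{equation}\label{gram}
Q\Big(\sum_{n\leq K}a_nT_n\Big)=\big(1+O(p^\varepsilon(K/p)^{3/2})\big)\sum_{n\leq K}n\,a_n^2\,.
\end{equation}
It therefore suffices to show that $u\in\sum_{n\leq K}\Z T_n$.

Choose $s\in u+\sum_{n\leq K}\Z T_n$ with $k=Q(s)$ minimal, and suppose that $s\neq0$. Then $k\leq p^{1-\eta}$, so the results of the previous section apply. For $n\leq K$, the inequalities $Q(s\pm T_n)\geq Q(s)$ say that $2n|\gamma(n)|\leq Q(T_n)$. By (\ref{gram}), we get $|\gamma(n)|\leq2/3$, and hence
\begin{equation}\label{red}
|\gamma(n)|\leq2\dist(\gamma(n),\Z)\qquad(n\leq K)\,.
\end{equation}

Let $D=p^{\eta/4}$. By M\"obius inversion, $\gamma(n)=\sum_{nd^2<p^2}\mu(d)\gamma^*(nd^2)$. Denote by $r(n)/\sqrt n$ the contribution of the terms with $d>D$. Then
$$|r(n)|\ll p^\varepsilon\sum_{b>D,\ nb^2<p^2}\frac{|\tau(nb^2)|}b\,,\qquad\text{so}\qquad\sum_{n\leq K}r(n)^2\ll\frac{p^\varepsilon k}D$$
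by Cauchy--Schwarz, the divisor bound and (\ref{tau}). Applying Lemma \ref{integer} to the terms with $d\leq D$ and using (\ref{red}), we obtain
$$|\tau(n)|\ll\sqrt n\,Dp^\varepsilon\sqrt{k/p}+|r(n)|\ll\sqrt n\,p^{\varepsilon-\eta/4}+|r(n)|\qquad(n\leq K)\,.$$
For $n>K$, (\ref{tau}) gives directly $|\tau(n)|\ll\sqrt n\,\sqrt{k/K}\leq\sqrt n\,p^{-\eta/4}$. Inserting these bounds in Lemma \ref{large}, we find
$$k\ll\sum_n|\tau(n)|\xi_n\ll p^{\varepsilon-\eta/4}\sum_n\sqrt n\,\xi_n+\Big(\sum_{n\leq K}r(n)^2\Big)^{1/2}\Big(\sum_n\xi_n^2\Big)^{1/2}\ll p^{\varepsilon-\eta/8}\,k\,.$$
This is impossible for large $p$. Hence $s=0$, and the theorem follows. \fin

\noindent{\bf Proof of Corollary \ref{cor}.} Suppose that the exponent is $E\leq p^{1/2-\eta}$, and let $u$ be $E$ times the symmetric idempotent. Then $u^2=Eu$ and $\|u\|=E$. By Theorem \ref{teo}, $u=\sum a_nT_n$ with $\sum na_n^2\leq2E^2$. At most $2E$ of the integers $a_n$ are nonzero, so $\sum|a_n|\sqrt n\leq2E^{3/2}$.

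Let $m<p$ be the largest index with $a_m\neq0$. As $u$ is not a scalar, $m>1$. Expanding by (\ref{hecke}) and applying (\ref{pet}), we obtain
$$0=\sum_f\rho_f(u_f^2-Eu_f)\lambda_f(m^2)=m\,a_m^2+O\big(mE^3p^{-3/2+\varepsilon}\big)=m\big(a_m^2+o(1)\big)\,,$$
which contradicts $a_m^2\geq1$. \fin

\end{document}
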